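# Multifractal Normal Stress Distribution of Rough Surfaces in Partial Contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the normal stress between two elastic media that touch along a Gaussian self-affine interface with Hurst exponent $H$ and cannot transmit tension. In full contact the stress is known to scale with the exponent $H-1$. We prove that in partial contact, at any indentation, the force on a small disc around a contact point has a lower and an upper scaling exponent, which need not agree. The lower exponent is $1+H$ at every contact point, so the $H-1$ law survives everywhere along a sequence of scales. The upper exponent $\alpha$ takes every value between $1+H$ and $(1+H)(1+2H)/H$, and no other. Each value is taken on a set of Hausdorff dimension $(1+H)(1+2H)/\alpha-H$. We also obtain the number of lightly loaded contacts and the exponents of all positive and negative moments of the force. The moments have a transition at order $-H/(1+H)$.

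---

The force that presses two rough solids together is carried by a small and irregular part of their interface. How it is shared among the contacts matters for rock friction, joint closure and the heterogeneity of stress on faults [Scholz, 1990]. Fracture surfaces are self affine over many decades, usually with $H$ close to $0.8$ [Bouchaud, 1997]. Hansen et al. [2000] showed that the normal stress between such surfaces in full contact is self affine with exponent $H-1$.

Full contact, however, requires tension. Without it the contact is partial at any load, as Ciavarella et al. [2000] found for a Weierstrass profile. In the theory of Persson [2001], the contact area seen at resolution $r$ is proportional to $r^{1-H}$. The stress spectrum then decays as $|k|^{-1-H}$ [Persson, 2008], in agreement with simulations [Campañá et al., 2008]. Newer diffusion theories refine the predicted distributions and spectra [Müser, 2026]. These theories are approximate, and they describe averages over the interface. This letter determines, with proof, how the stress scales at *all* contact points, including the lightly loaded ones that such averages miss.

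We use the composite topography of Brown and Scholz [1985] and fix $0<H<1$. The roughness $h$ is a centred stationary Gaussian field on the plane, not necessarily isotropic, whose power spectrum satisfies

$$c\le (1+|k|)^{2+2H}P(k)\le C. \tag{1}$$

The undeformed bodies overlap by $\psi=\psi_0+h$. The deterministic function $\psi_0$ contains the macroscopic shape and the indentation. We assume only that it is locally Hölder with exponent $H$ and that $\psi_0(x)\le C-c|x|$. A sphere qualifies, as does an arbitrarily wide flat punch with rounded edges.

The normal stress $\sigma$ is a measure on the plane. In units where the prefactor of the half-space Green function is one [Johnson, 1985], it produces the displacement

$$u(x)=G\sigma(x)=\int\frac{d\sigma(y)}{|x-y|}. \tag{2}$$

Frictionless contact without adhesion means that

$$\sigma\ge0,\qquad u\ge\psi,\qquad u=\psi\ \text{ on the support of }\sigma. \tag{3}$$

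The gap is $g=u-\psi$ and the contact set is $K=\{g=0\}$. Let $F(x,r)=\sigma(B(x,r))$ be the force on the open disc of centre $x$ and radius $r$, and set

$$\alpha_-(x)=\liminf_{r\to0}\frac{\log F(x,r)}{\log r},\qquad \alpha_+(x)=\limsup_{r\to0}\frac{\log F(x,r)}{\log r}. \tag{4}$$

The mean stress on the disc has the exponents $\alpha_\pm-2$, so the $H-1$ law corresponds to the value $1+H$. We write

$$D=1+H,\qquad f(\alpha)=D+H-\frac{H\alpha}{D},\qquad \alpha_m=\frac{D(D+H)}{H}. \tag{5}$$

Thus $f(D)=D$ and $f(\alpha_m)=0$.

Our main result is that, *with probability one, Eqs. (6)–(9) hold for every open set $V$ that meets $K$.* First,

$$\alpha_-(x)=D\le\alpha_+(x)\le\alpha_m\qquad\text{for every }x\in K. \tag{6}$$

Second, for all $\alpha\in[D,\alpha_m]$ at once, the following set is nonempty and has Hausdorff dimension

$$\dim\{x\in K\cap V:\alpha_+(x)=\alpha\}=\frac{Df(\alpha)}{\alpha}=\frac{(1+H)(1+2H)}{\alpha}-H. \tag{7}$$

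Third, let $N_r(\alpha)$ be the largest number of $r$-separated points of $K\cap V$ with $F(x,r)\le r^\alpha$. Then

$$N_r(\alpha)=r^{-f(\alpha)+o(1)}\qquad(D<\alpha<\alpha_m). \tag{8}$$

Fourth, let $Z_r(q)$ be the supremum of $\sum_iF(x_i,r)^q$ over $r$-separated subsets of $K\cap V$. For every real $q$,

$$Z_r(q)=r^{\tau(q)+o(1)},\qquad\tau(q)=\min\{(q-1)D,\ q\alpha_m\}. \tag{9}$$

A scaling argument, which is not part of the proof, explains these exponents. About $r^{-D}$ discs of radius $r$ are in contact, with a typical penetration $r^H$. A fraction $(\rho/r)^H$ of them should have penetration below $\rho^H$. Such a contact has size $\rho$ and carries a force $\rho^D$, by the light-load law of Roux et al. [1993] (see also Batrouni et al. [2002] and Pohrt and Popov [2012]). Setting $\rho^D=r^\alpha$ gives $r^{-f(\alpha)}$ contacts of size $r^{\alpha/D}$.

The closest rigorous analogue that we know is the occupation measure of a stable subordinator, for which Hu and Taylor [1997] found a spectrum of the same hyperbolic form. That process has independent increments, whereas here all contacts interact through Eq. (2). We shall replace independence by local Gaussian shifts of the surface. The proof first bounds the number of light contacts from above, then shows that they occur in that number, and finally builds the sets in Eq. (7).

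We begin with deterministic estimates. Regard the plane as a subset of $\mathbb R^3$, so that $G\sigma$ is a Newtonian potential. We use two classical facts [Landkof, 1972]. If $\psi$ is continuous and negative outside a bounded set, Eq. (3) has a unique solution with $\sigma$ finite and compactly supported and $u$ continuous. Also, if $\mu\geq0$ has finite energy and $G\mu\le v$ on its support, where $v\ge0$ is superharmonic, then $G\mu\le v$ everywhere. By this domination principle, $u$ is the least nonnegative superharmonic function lying above $\psi$. At distance $a$ from the plane,

$$u(x,a)=\int p_a(y)\,u(x+y)\,dy\le u(x),\qquad p_a(y)=\frac{a}{2\pi(a^2+|y|^2)^{3/2}}. \tag{10}$$

Let $\omega(t)=t^H\log(e+1/t)$. Let $\mathcal G_M$ be the set of $\psi$ such that $\psi\le-1/M$ for $|x|\ge M$ and $\max(\psi,-1/M)$ has modulus of continuity $M\omega$. By Eq. (1) and the standard bounds on the modulus and growth of Gaussian fields [Adler and Taylor, 2007], almost surely $\psi\in\mathcal G_M$ for some integer $M$. We therefore fix $M$ and work on $\mathcal G_M$. Constants may depend on $M$.

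On $\mathcal G_M$, the function $u(\cdot+y)+M\omega(|y|)$ is a superharmonic majorant of $\psi$ for every horizontal vector $y$. Hence $u$ has modulus $M\omega$ on the plane. This translation argument is standard for obstacle problems [Silvestre, 2007]. Equations (2) and (10) now give

$$(1-2^{-1/2})\,F(x,a)/a\le u(x)-u(x,a)\le C\omega(a),$$

that is,

$$F(x,a)\le Ca\,\omega(a)\qquad\text{for all }x\text{ and }a>0. \tag{11}$$

In particular the total force is bounded and $\alpha_-\ge D$. For any disc $U$ and any $0<\gamma<H$, it follows that on the plane

$$G(\sigma|_U)\le\int_0^\infty\min\{\sigma(U),C_\gamma t^{1+\gamma}\}\frac{dt}{t^2}\le C'_\gamma\,\sigma(U)^{\gamma/(1+\gamma)}. \tag{12}$$

For an open disc $U$, let $u^U$ be the infimum of the nonnegative superharmonic functions that lie above $\psi$ on the plane outside $U$. It is the displacement when the asperities in $U$ are removed, and it depends only on $\psi$ outside $U$. Applying the domination principle to the part of $\sigma$ outside $U$ gives

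$$u-G(\sigma|_U)\le u^U\le u\qquad\text{in }\mathbb R^3. \tag{13}$$

Let $\mathcal B_s$ be the family of closed discs of radius $s$ centred on $s\mathbb Z^2$. These discs cover the plane. For $B\in\mathcal B_s$, let $2B$ be the concentric open disc of radius $2s$ and $B/2$ the concentric closed disc of radius $s/2$. Define the *penetration*

$$\delta_B=\sup_B\,(\psi-u^{2B}).$$

By Eqs. (12) and (13),

$$\delta_B\ge0\ \text{ if }B\text{ meets }K,\qquad\text{and always}\qquad\delta_B\le C'_\gamma\,\sigma(2B)^{\gamma/(1+\gamma)}. \tag{14}$$

Fix a smooth function $0\le\phi\le1$ that equals $1$ on the unit disc and is supported in the disc of radius $3/2$. To a disc $B$ of centre $z$ and radius $s$ attach the *bump* $\phi_B(x)=s^H\phi((x-z)/s)$. Adding $t\phi_B$ to $\psi$ leaves $u^{2B}$ unchanged, so it increases $\delta_B$ by exactly $ts^H$. For bounded $t$ and small $s$, it also maps $\mathcal G_M$ into $\mathcal G_{M'}$ for a fixed $M'$.

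We next show that such a shift hardly changes probabilities. From now on $r\to0$. We write $X\lesssim Y$ if, for every $\epsilon>0$, $X\le r^{-\epsilon}Y+r^{1/\epsilon}$ for all small $r$, uniformly in the discs involved. The radii in these estimates lie between two fixed positive powers of $r$. Only discs and squares meeting $\{|x|\le M\}$ are considered, so sums have polynomially many terms. If a count has expectation $\lesssim r^{-a}$, the Markov inequality and the Borel–Cantelli lemma show that almost surely it is at most $r^{-a-o(1)}$ along dyadic $r$. Auxiliary exponents are taken rational, so only countably many null sets occur. All events below arise from Borel conditions by quantifying over points of the plane, and are measurable for the completed law.

By Eq. (1), the Cameron–Martin norm of $h$ is equivalent to

$$\|\theta\|^2=\int(1+|k|)^{2+2H}|\hat\theta(k)|^2\,dk.$$

A change of variables shows that $\|\phi_B\|\le C$ for $s\le1$. The Cameron–Martin formula [Bogachev, 1998] states that

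$$\mathbb P(\psi\in A+\theta)=\mathbb E\big[1_A(\psi)\,e^{-W-\operatorname{Var}(W)/2}\big],$$

where $W$ is a centred Gaussian variable with variance at most $C\|\theta\|^2$. For bounded $\|\theta\|$, the event $W>(\log1/r)^{2/3}$ has probability smaller than any power of $r$. Hence

$$\mathbb P(A)\lesssim\mathbb P(A+\theta). \tag{15}$$

Apply this to $A\cap(A'-t\theta)$ with the shift $t\theta$, and integrate over $t$. For fixed $T$,

$$\int_0^T\mathbb P(\psi\in A,\ \psi+t\theta\in A')\,dt\lesssim\int_0^T\mathbb P(\psi\in A',\ \psi-t\theta\in A)\,dt. \tag{16}$$

Suppose that $B\in\mathcal B_s$ and that $A+t\phi_B\subset A'$ for all $t\in[0,1]$. We use Eq. (16) with $A\cap\{0\le\delta_B\le\delta\}$ in place of $A$. Since $\delta_B$ is affine in $t$, the admissible $t$ on the right lie in an interval of length $\delta s^{-H}$. Thus

$$\mathbb P(A,\ 0\le\delta_B\le\delta)\lesssim\delta s^{-H}\,\mathbb P(A'). \tag{17}$$

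We can now count contacts. Adding $\phi_B$ turns $\delta_B\ge0$ into $\delta_B\ge s^H$, which by Eq. (14) forces $\sigma(2B)\ge s^{D+o(1)}$. The discs $2B$ have bounded overlap and the total force is bounded, so at most $s^{-D-o(1)}$ of them can carry such a force. By Eq. (15),

$$\sum_{B\in\mathcal B_s}\mathbb P(\mathcal G_M,\ \delta_B\ge0)\lesssim s^{-D}. \tag{18}$$

In particular, almost surely $K$ meets at most $r^{-D-o(1)}$ squares of a grid of side $r$.

For $\rho\le s/3$, let $n_\rho(B)$ be the number of discs $b\in\mathcal B_\rho$ that meet $K\cap B$. We claim that

$$\sum_{B\in\mathcal B_s}\mathbb E\big[n_\rho(B);\ \mathcal G_M,\ \delta_B\le\rho^H\big]\lesssim s^{-D}(\rho/s)^H. \tag{19}$$

Suppose that $\delta_B\le\rho^H$ and that $b$ meets $K\cap B$. Add $2\phi_b$, which is supported in $2B$ and so leaves $u^{2B}$ unchanged. The new surface has $2\rho^H\le\delta_B\le3\rho^H$, while $\psi-u^{2B}\le\rho^H$ on $B\setminus2b$. A given surface has these properties for only a bounded number of discs $b$. By Eq. (15), the term belonging to $B$ in Eq. (19) is therefore $\lesssim\mathbb P(\mathcal G_{M'},\,0\le\delta_B\le3\rho^H)$. Equations (17) and (18) complete the proof of Eq. (19).

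All our upper bounds on light contacts follow from this estimate. Fix $\alpha>\alpha'>D$. Choose a dyadic $s$ with $r/8<s\le r/4$, and put $\rho=s^{\alpha'/D}$. If $x\in K$ has $F(x,r)\le r^\alpha$, take $B\in\mathcal B_s$ containing $x$. Then $2B\subset B(x,r)$, and Eq. (14) with $\gamma$ close to $H$ gives $\delta_B\le\rho^H$ for small $r$. The right side of Eq. (19) equals $s^{-f(\alpha')}$. Hence, almost surely, as $r\to0$,

$$\{x\in K:F(x,r)\le r^\alpha\}\ \text{ is covered by at most }r^{-f(\alpha')-o(1)}\text{ discs of radius }r^{\alpha'/D}. \tag{20}$$

Letting $\alpha'\to\alpha$ gives the upper bound in Eq. (8). For $\alpha'>\alpha_m$ the cover is eventually empty. Thus $\alpha_+\le\alpha_m$ on $K$, and $K$ is exactly the support of $\sigma$.

A point with $\alpha_+>\alpha$ belongs to the set in Eq. (20) for infinitely many dyadic $r$. Summing over these covers and letting the exponents converge gives

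$$\dim\{x\in K:\alpha_+(x)\ge\alpha\}\le Df(\alpha)/\alpha\qquad(D\le\alpha\le\alpha_m). \tag{21}$$

The case $\alpha=D$ follows directly from Eq. (18).

To complete Eq. (6), we must exclude a contact point that is light at *all* small scales. Suppose that $x\in K$ has $F(x,t)\le t^\alpha$ for all small $t$, where $D<\alpha<2$. Choose $\beta$ with $H<\beta<\alpha H/D$, and note that $\alpha H/D<\alpha-1<1$.

Let $t=|y-x|$ be small. By Eq. (12), the stress inside $B(x,2t)$ contributes at most $Ct^\beta$ to $u(y)$. The stress outside contributes to $u(y)-u(x)$ at most

$$2t\int_{|z-x|\ge2t}\frac{d\sigma(z)}{|z-x|^2}\le Ct^{\alpha-1}.$$

Now $u$ is bounded, $\psi\le u$ and $\psi(x)=u(x)$. So there is an integer $L$ with

$$\psi(y)\le\psi(x)+L\min(|y-x|,1)^\beta\qquad\text{for all }y. \tag{22}$$

For $B\in\mathcal B_r$ with centre $z$, let $E_B$ be the event that Eq. (22) holds for some $x\in B$. Introduce the cusp $\chi(y)=(1-|y|^\beta)\phi(2y)$. Its Fourier transform is $O(|k|^{-2-\beta})$, so $\|\chi\|<\infty$ because $\beta>H$. It also satisfies $\chi(y)\le1-\min(|y|,1)^\beta$.

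On $E_B$, add $L\chi(\cdot-z)+3L\phi_B$ to $\psi$. Outside $2B$ the new function is at most $\psi(x)+L+Lr^\beta$. At $x$ it is at least $\psi(x)+L-Lr^\beta+3Lr^H$, which is larger. Its global maximum is therefore attained only in $2B$. A given surface has this property for a bounded number of discs, so Eq. (15) gives $\sum_B\mathbb P(E_B)\lesssim1$.

The event $E_B$ is preserved by adding $t\phi_B$ with $t\ge0$, because $\phi_B$ is maximal on $B$. By Eq. (17),

$$\sum_{B\in\mathcal B_r}\mathbb P(E_B,\ 0\le\delta_B\le r^\beta)\lesssim r^{\beta-H}\longrightarrow0. \tag{23}$$

By Eq. (14), our point $x$ would make one of these events occur for every small $r$. Almost surely there is no such point, and Eq. (6) is proved.

We turn to the existence of light contacts. They will be created inside narrow gaps, so we first show that such gaps are plentiful. This requires a bound on the roughness of $h$ at most scales around every point. For $a=2^{-j}$, set

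$$Y_j(x)=a^{-H}\int_{|y|\le1}p_a(y)\,|h(x+y)-h(x)|\,dy.$$

We claim that, almost surely, for all large $n$,

$$\sum_{j=1}^nY_j(x)^2\le Cn\qquad\text{for all }|x|\le M, \tag{24}$$

with a deterministic constant $C$.

For fixed $x$, the square root of the sum is a seminorm of $h$. Its mean is at most $C\sqrt n$, since $\mathbb EY_j^2\le C$ by Eq. (1) and the Minkowski inequality. To find its Lipschitz constant, evaluate it on a function $\theta$. Let $c_i^2$ be the contribution to $\|\theta\|^2$ of the shell $2^i\le1+|k|<2^{i+1}$. The integral of $|\hat\theta|$ over that shell is at most $C2^{-iH}c_i$. For a fixed $\gamma'\in(H,1)$ we have

$$\int p_a(y)\min(1,|y||k|)\,dy\le C\min\{1,(a|k|)^{\gamma'}\},$$

and therefore

$$Y_j\le C\sum_i2^{(j-i)H}\min\{1,2^{(i-j)\gamma'}\}\,c_i.$$

Young's inequality gives $\sum_jY_j^2\le C\|\theta\|^2$.

By Gaussian concentration [Bogachev, 1998], the bound in Eq. (24) fails at a given $x$ with probability at most $2^{-5n}$ if $C$ is large. We take a union bound over a grid of spacing $2^{-2n}$. Moving $x$ to the nearest grid point changes each $Y_j$ by $O(2^{nH}\omega(2^{-2n}))$, which tends to zero. This proves Eq. (24).

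Now let $r=2^{-n}$, fix $\eta\in(0,1)$, and put $m=\lceil(1-\eta)n\rceil$. Dyadic squares are taken half open, and a square of *level* $j$ has side $2^{-j}$. Call $B\in\mathcal B_s$ a *hole* if $s$ is dyadic and

$$2r\le s\le r^{1-\eta},\qquad 2B\cap K=\emptyset,\qquad\min_{B/2}g\le\lambda s^H. \tag{25}$$

A square contains the hole if it contains $2B$. We show that, *for a suitable constant $\lambda=\lambda(M,\eta)$, the total force on the level-$m$ squares containing no hole tends to zero almost surely.*

Put $\ell=n-3-m$ and $D'=(D+2)/2$. Call the level-$(n-3)$ squares that meet $K$ *leaves*. There are at most $r^{-D-o(1)}$ leaves. By Eq. (11), the level-$m$ squares with more than $2^{\ell D'}$ leaves carry a total force at most $2^{-\ell(D'-D)}r^{-o(1)}$. This tends to zero because $\ell/n\to\eta$.

Consider any other level-$m$ square that meets $K$. Descend from it to a leaf, choosing at each step the child with the fewest leaves among those that meet $K$. Whenever all four children meet $K$, the number of leaves falls by a factor of at least four. This happens at most $\ell D'/2$ times. So at least $\ell(1-H)/4$ squares of the chain have a child that misses $K$.

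Pick $x\in K$ in the final leaf. By Eq. (24), one of those squares, of side $a=2^{-j}$, has $Y_j(x)\le C_\eta$. Let $B$ be the disc of radius $s=a/8$ centred in its empty child. Then $B\in\mathcal B_s$ satisfies the first two conditions in Eq. (25). For the third, we use Eq. (10), $u\ge0$ and $u(x)=\psi(x)$:

$$\int_{|y|\le1}p_a(y)\,g(x+y)\,dy\le\psi(x)-\int_{|y|\le1}p_a(y)\,\psi(x+y)\,dy\le\big(C+Y_j(x)\big)a^H.$$

Since $p_a(\cdot-x)\ge c/a^2$ on $B/2$, the disc $B$ is a hole when $\lambda$ is large enough. The claim follows.

We now come to the main step. Fix $\alpha\in(D,\alpha_m)$ and write $f=f(\alpha)$. Take $\epsilon>0$ so small that $\kappa=\epsilon H/(2D)<f$. Let $R$ be the dyadic length with $R\le r^{(f-\kappa)/D}<2R$. Call $x\in K$ a *site* if

$$F(x,r/4)\ge r^{\alpha+\epsilon}\qquad\text{and}\qquad F(x,r)\le r^{\alpha-\epsilon}. \tag{26}$$

We shall prove that, almost surely, along dyadic $r\to0$,

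$$\sigma\big(\text{union of the dyadic }R\text{-squares containing no site}\big)\longrightarrow0. \tag{27}$$

The idea is to raise the surface inside one hole until it barely touches. The new contact is too weak to disturb the others, so it can be recognised afterwards. A square with many holes and no light contact would then give rise to too many distinct surfaces.

Set $\rho=r^{\alpha/D}$ and $\eta=\kappa/4$. For small $r$, the level-$m$ squares subdivide the $R$-squares. Call an $R$-square $Q$ *bad* if it contains no $x\in K$ with $F(x,r)\le(1+C_0)r^{\alpha-\kappa}$. Here $C_0$ is the absolute constant of Eq. (28) below. Let $A_{Q,B}$ be the event that $\psi\in\mathcal G_M$, that $Q$ is bad, and that $B\in\mathcal B_s$ is a hole contained in $Q$.

On this event $u^{2B}=u$, by Eq. (13). Let $t_0$ be the largest $t$ for which $\psi+t\phi_{B/2}\le u$. By Eq. (25), $0\le t_0\le2\lambda$. Consider

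$$\psi'=\psi+t\phi_{B/2},\qquad t_0<t\le t_0+(\rho/s)^H,$$

and denote its solution by primes. Then $\psi'\in\mathcal G_{M'}$ and $0<\delta'_B\le\rho^H$. Since $u'\ge u$ and $\psi'=\psi$ outside $B$, we have $K'\setminus B\subset K$. Hence $K'\cap2B\subset B$, and this set is nonempty by Eq. (14).

To control the effect on the other contacts, apply Eq. (13) to $\psi'$. It gives $0\le u'-u\le G(\sigma'|_{2B})$. Take a smooth function $0\le\zeta\le1$ on $\mathbb R^3$ that equals $1$ within distance $r$ of a point $y$, vanishes beyond distance $2r$, and has $|\Delta\zeta|\le Cr^{-2}$. Then

$$\int\zeta\,d(\sigma-\sigma')=\frac1{4\pi}\int(u'-u)\,\Delta\zeta.$$

The Newtonian kernel has integral at most $8\pi r^2$ over any ball of radius $2r$. Therefore

$$F(y,r)\le F'(y,2r)+C_0\,\sigma'(2B)\qquad\text{for every }y. \tag{28}$$

There are two cases. Suppose first that $\sigma'(2B)\le r^{\alpha-\kappa}$. Since $2r\le s$, every point of $K'\cap B$ satisfies $F'(y,2r)\le r^{\alpha-\kappa}$. No point of $K'\cap Q$ outside $B$ satisfies this inequality. Such a point would belong to $K$, and Eq. (28) would contradict the badness of $Q$.

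So $\psi'$ lies in the event $A'_{Q,B}$ defined as follows: the surface is in $\mathcal G_{M'}$, the square $Q$ contains contact points with $F(y,2r)\le r^{\alpha-\kappa}$, and all of them lie in $B$. For a given surface and a given $Q$, this event holds for at most $Cn$ discs $B$, a bounded number for each radius. It also implies that $Q$ meets the contact set. By Eq. (18),

$$\sum_{Q,B}\mathbb P(A'_{Q,B})\lesssim R^{-D}\lesssim r^{\kappa-f}. \tag{29}$$

Suppose instead that $\sigma'(2B)>r^{\alpha-\kappa}=r^{-\kappa}\rho^D$. By Eq. (11), $\psi'$ then lies in the event

$$A''_B=\big\{\mathcal G_{M'},\ \delta_B\le\rho^H,\ n_\rho(B)\ge r^{-\kappa}/\log^2(1/r)\big\}.$$

Equation (19) and the Markov inequality give

$$\sum_B\mathbb P(A''_B)\lesssim r^\kappa\sum_ss^{-D}(\rho/s)^H\lesssim r^{\kappa-f}. \tag{30}$$

The window of values of $t$ has length $(\rho/s)^H\ge r^{D-f+\eta}$. Equation (16), with $T=2\lambda+1$ and $\theta=\phi_{B/2}$, therefore yields

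$$r^{D-f+\eta}\,\mathbb P(A_{Q,B})\lesssim\mathbb P(A'_{Q,B})+\mathbb P(A''_B).$$

Each hole lies in at most one square $Q$. Summing and using Eqs. (29) and (30), we find

$$\sum_{Q,B}\mathbb P(A_{Q,B})\lesssim r^{\kappa-D-\eta}. \tag{31}$$

Almost surely, then, the bad squares contain at most $r^{\kappa-D-\eta-o(1)}$ holes. A level-$m$ square carries a force at most $r^{(1-\eta)D-o(1)}$. The level-$m$ squares that contain a hole and lie in a bad square thus carry at most $r^{\kappa-(1+D)\eta-o(1)}$. This tends to zero because $1+D<4$. The level-$m$ squares without a hole were already shown to be negligible. Hence the total force on bad squares tends to zero.

It remains to discard contacts that are too light. By Eq. (20), at most $r^{-f(\alpha+\epsilon)-o(1)}=r^{-f+2\kappa-o(1)}$ of the $R$-squares contain a point of $K$ with $F(x,r/4)<r^{\alpha+\epsilon}$. Each carries at most $r^{f-\kappa-o(1)}$, so their total force also tends to zero. Since $\kappa<\epsilon$, every remaining square contains a site when $r$ is small. This proves Eq. (27).

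Equations (8) and (9) now follow. An open set $V$ that meets $K$ has $\sigma(V)>0$. By Eqs. (11) and (27), at least $R^{-D+o(1)}$ of the $R$-squares inside $V$ contain a site, and a quarter of them are mutually non-adjacent. Apply this with $\alpha+2\epsilon$ in place of $\alpha$, rounding $r$ up to a dyadic value. Letting $\epsilon\to0$ gives the lower bound in Eq. (8).

For Eq. (9), note that an $r$-separated subset of $K$ has at most $r^{-D-o(1)}$ points. By Eqs. (11) and (20), their forces lie between $r^{\alpha_m+o(1)}$ and $r^{D-o(1)}$. Divide this range of exponents into short intervals and apply Eq. (20) to each. This bounds $Z_r(q)$ above by $r^{\tau-o(1)}$, where $\tau$ is the minimum of $q\alpha-f(\alpha)$ over $[D,\alpha_m]$. That function is affine in $\alpha$, so its minimum is $\tau(q)$.

Conversely, the discs of radius $r$ around a maximal separated set cover $K\cap V$. For any $\epsilon>0$, those with force below $r^{D+\epsilon}$ carry a vanishing total. So there are $r^{-D+o(1)}$ points with force $r^{D+o(1)}$, and $Z_r(q)\ge r^{(q-1)D+o(1)}$. For $q<0$, a single point supplied by Eq. (8) with $\alpha$ close to $\alpha_m$ gives $Z_r(q)\ge r^{q\alpha_m+o(1)}$. For $q\ge0$, the first bound already gives $\tau(q)$.

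We finally prove Eq. (7). For $\alpha=D$, Eq. (11) and the mass distribution principle [Falconer, 1990] show that $\sigma$ vanishes on every set of dimension less than $D$. By Eq. (21), $\alpha_+=D$ at $\sigma$-almost every point, and Eq. (7) follows. For $\alpha\in(D,\alpha_m]$ we use a Cantor construction of the kind familiar from ubiquity and mass transference theorems [Beresnevich and Velani, 2006; Barral and Seuret, 2007].

Choose rational $\alpha_i\in(D,\alpha_m)$ and admissible rational $\epsilon_i$ with $\alpha_i\to\alpha$ and $\epsilon_i\to0$. Let $\nu_0$ be the normalised restriction of $\sigma$ to an open disc that is centred on $K$ and has its closure in $V$. Suppose that $\nu_{i-1}$ is a finite convex combination of normalised restrictions of $\sigma$ to open discs $U$.

Take a dyadic $r_i$, and let $R_i$ and the sites be those belonging to $(r_i,\alpha_i,\epsilon_i)$. In each $U$, keep the $R_i$-squares that contain a site and whose $r_i$-neighbourhood lies in $U$. By Eq. (27), we can take $r_i$ so small that these squares carry a fraction at least $1-4^{-i}$ of $\sigma(U)$. We also require that $R_i\le R_{i-1}/2$ for $i\ge2$, and that the density of $\nu_{i-1}$ with respect to $\sigma$ be at most $r_i^{-\epsilon_i}$.

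Share the weight of $U$ among the kept squares in proportion to their force. In each square choose one site $x$, and put the weight of the square on the normalised restriction of $\sigma$ to $B(x,r_i/4)$. This defines $\nu_i$. Let $\nu$ be a weak limit point of the sequence.

The discs of successive generations are nested. So every point $y$ in the support of $\nu$ lies in $K\cap V$ and within $r_i/4$ of a site of generation $i$, for all $i$. By Eq. (26), $F(y,r_i/2)\le r_i^{\alpha_i-\epsilon_i}$, and hence $\alpha_+(y)\ge\alpha$. Together with Eqs. (6) and (21), this settles the case $\alpha=\alpha_m$.

Let $\alpha<\alpha_m$ and $f=f(\alpha)>0$, and take a radius $t$ with $R_{i+1}\le t<R_i$. The steps after the $i$th move mass by at most $4t$ in total and multiply weights by at most $2$. Hence $\nu(B(y,t))\le2\nu_i(B(y,5t))$.

The latter disc receives mass from a bounded number of $R_i$-squares, each of weight at most $r_i^{f-o(1)}$. By Eqs. (11) and (26), it receives a fraction at most $\min\{1,Ct\,\omega(t)\,r_i^{-\alpha_i-\epsilon_i}\}$ of each weight. Since $t<R_i=r_i^{f/D+o(1)}$, factors $r_i^{-o(1)}$ may be written as $t^{-o(1)}$. Using $0<f/\alpha<1$, we obtain

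$$\nu(B(y,t))\le t^{-o(1)}\,r_i^f\min\{1,\ t^Dr_i^{-\alpha}\}\le t^{-o(1)}\,r_i^f\,(t^Dr_i^{-\alpha})^{f/\alpha}=t^{Df/\alpha-o(1)}. \tag{32}$$

Thus $\nu$ vanishes on sets of dimension less than $Df/\alpha$. By Eq. (21), the set $\{\alpha_+>\alpha\}$ is a countable union of such sets. So $\nu$ is carried by $\{\alpha_+=\alpha\}$, and Eq. (7) is proved. Only the countably many instances of Eq. (27) with rational parameters were used, so the conclusion holds for all $\alpha$ and $V$ simultaneously.

The Fourier spectrum of the stress follows from the same estimates. If $K$ is nonempty, then

$$\iint e^{-|x-y|^2/2r^2}\,d\sigma(x)\,d\sigma(y)=r^{D+o(1)}.$$

The upper bound comes from Eq. (11). The lower bound comes from the Cauchy–Schwarz inequality over the $r^{-D-o(1)}$ squares that meet $K$. By the Parseval identity, $\int e^{-r^2|k|^2/2}|\hat\sigma(k)|^2dk=r^{D-2+o(1)}$. Since $\hat\sigma$ is bounded, wave numbers above $r^{-1-\epsilon}$ contribute negligibly. Hence, almost surely,

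$$\int_{|k|\le\Lambda}|\hat\sigma(k)|^2\,dk=\Lambda^{1-H+o(1)}\qquad(\Lambda\to\infty). \tag{33}$$

This is the integrated form of the $|k|^{-1-H}$ law of Persson [2008] and Campañá et al. [2008]. Read as a self-affine spectrum $|k|^{-2-2H_\sigma}$, it gives $H_\sigma=(H-1)/2$, half the full-contact value.

No single Hurst exponent therefore describes the stress in partial contact. The value $H-1$ of Hansen et al. [2000] is the lower exponent of the mean stress at every contact point, and it is the exact exponent at the points that carry the load. Densely interspersed among these are points that lie, at infinitely many scales, in a nearly unloaded patch. Such patches govern the moments of order below $-H/(1+H)$. Their Hausdorff spectrum, Eq. (7), is smaller by the factor $D/\alpha$ than the Legendre transform $f(\alpha)$ of $\tau$, so the usual multifractal formalism fails. For fracture surfaces with $H=0.8$, the upper force exponent ranges from $1.8$ to $5.85$, its spectrum is $4.68/\alpha-0.8$, and the moments change regime at $q=-4/9$. These results fix exponents only: they do not give prefactors or logarithmic corrections, and on a real surface they concern scales above the cutoff of the self-affine range.
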